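\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmj}{\mathrm{j}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde O}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Origin and location of the cusp bifurcation in $\PT$-symmetric Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to variational calculations, an attractive Bose-Einstein condensate in a double well with weak balanced gain and loss has three tangent bifurcations, two of which annihilate in a cusp [D. Dizdarevic \textit{et al.}, Phys. Rev. A \textbf{91}, 033636 (2015)].
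We derive this scenario from the full three-dimensional Gross-Pitaevskii equation, without an ansatz.
For the potential of that work we prove that a tangent bifurcation joins the even and the odd two-peak state at every sufficiently small gain, and we obtain its trajectory in closed asymptotic form.
For deep, nearly isotropic wells we prove that two tangent bifurcations coalesce at the collapse threshold.
If the collapse of a single well is nondegenerate, which is shown to be generic, the coalescence is a unique, nondegenerate cusp.
The four states near it are the roots of a universal quartic, and its position follows from the states without gain and loss.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A trapped Bose-Einstein condensate with attractive interaction can hold only a limited number of atoms \cite{Ruprecht}.
In the Gross-Pitaevskii equation this limit is a tangent bifurcation, at which a metastable state meets an unstable one \cite{Huepe}.
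A double well has two such thresholds, one for the even and one for the odd state.

Feeding atoms into one well and removing them from the other is modeled by a $\PT$-symmetric potential \cite{Bender,Klaiman}.
A state remains stationary if the current through the barrier compensates for the gain.
In two-mode models this fixes the sine of the relative phase as the ratio of gain and coupling \cite{Graefe,Rodrigues}.

Haag \textit{et al.} \cite{Haag} and Dizdarevic \textit{et al.} \cite{Dizdarevic} investigated the equation
\begin{equation}
(-\Delta+V_{\rm ext}+8\pi Na|\psi|^2)\psi=\mu\psi,\qquad \int|\psi|^2=1,
\label{eq:gpe}
\end{equation}
with
\begin{equation}
V_{\rm ext}=\tfrac14[x^2+\omega^2(y^2+z^2)]+v_0\rme^{-\sigma x^2}+\rmi\gamma x\rme^{-\rho x^2}
\label{eq:pot}
\end{equation}
and $\omega=2$, $v_0=4$, $\sigma=0.5$, $\rho\approx0.12$.
At $\gamma=0$ the even states end in a tangent bifurcation T1 and the odd states in a tangent bifurcation T2.
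In Ref.~\cite{Dizdarevic} a third one, T3, was found to connect the two families for small $\gamma>0$ and to merge with T2 at $\gamma\approx0.000766$, $Na\approx-1.352$.
These results rest on an ansatz of two Gaussians, and the cusp was identified by a qualitative comparison with its normal form.

Richer scenarios were later computed for dipolar condensates \cite{Gutoehrlein}, and the catastrophes of nonlinear $2\times2$ matrices have been classified \cite{KwongEP}.
Rigorous results exist for linear $\PT$-symmetric double wells \cite{Benbernou}, for nonlinear states bifurcating from linear ones \cite{Dohnal}, and for real double wells \cite{Kirr}.
Cusps in other partial differential equations have been validated by computer \cite{Blanco}.
To our knowledge, however, neither T3 nor the cusp has been derived from Eq.~\eqref{eq:gpe}.
Both lie far from the linear limit, where a fixed pair of modes cannot describe the condensate.

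The aim of this paper is to give such a derivation and to locate the bifurcations.
We show that the solutions obey two equations of Josephson type, with an error of second order in the tunneling factor and at full nonlinearity.
They yield the trajectory of T3 for the potential \eqref{eq:pot} itself (Theorem~\ref{th:T3}).
For deep wells they yield the coalescence of T2 and T3 (Theorem~\ref{th:merge}) and the complete structure of the cusp (Theorem~\ref{th:cusp}).
Our tools are the reduction of Floer and Weinstein \cite{Floer}, Agmon estimates \cite{Agmon,Helffer}, and Herring's surface integral \cite{Herring}.

The bicomplex form of the problem and two asymptotic limits are introduced in Sec.~\ref{sec:bicomplex}.
Section~\ref{sec:method} derives the reduced equations, Sec.~\ref{sec:results} analyzes their bifurcations, and Sec.~\ref{sec:conclusion} states what remains open.

\section{Bicomplex formulation}
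\label{sec:bicomplex}

We measure energies from the bottom of the wells and write $V_{\rm ext}=V+\rmi\gamma W(x)$, with $V=v(x)+\beta r^2$, $r^2=y^2+z^2$ and $\beta>0$.
Only the following properties are needed.
The function $v$ is smooth and even, and
\[
c(x-x_0)^2\le v(x)\le C(x-x_0)^2\qquad(x\ge0)
\]
for some $x_0>0$.
The function $W$ is odd, bounded and continuous, with $W(x_0)>0$.
We put $\alpha=v''(x_0)/2$.
For the potential \eqref{eq:pot}, $x_0^2=\ln(4\sigma v_0)/\sigma$, $\alpha=\frac12\ln(4\sigma v_0)$ and $\beta=\omega^2/4$.
As in Ref.~\cite{Dizdarevic}, all wave functions are taken to be symmetric about the $x$ axis.

Let $\cN=-8\pi Na>0$.
A $\PT$-symmetric state has the form $\sqrt{\cN}\psi=p+\rmi q$, with $p$ even and $q$ odd in $x$.
With $u=(p,q)$, $u^\perp=(-q,p)$ and $H=-\Delta+V$, Eq.~\eqref{eq:gpe} becomes
\begin{equation}
F(u)+\gamma Wu^\perp=0,\qquad F(u)=(H-\mu-u\cdot u)u,\qquad \cN=\langle u,u\rangle .
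\label{eq:main}
\end{equation}
Here $\langle f,g\rangle=\int f\cdot g$ contains no complex conjugation, and integrals without a stated domain extend over $\mathbb R^3$.
Equation~\eqref{eq:main} is analytic.
Letting $p$, $q$ and $\mu$ be complex with a second imaginary unit $\rmj$ gives the $\PT$-symmetric part of the bicomplex continuation used in Refs.~\cite{Dast,Dizdarevic}.
Below, ``complex'' refers to this unit.

We consider two limits with a large parameter $L$.
In both, the wells lie at $x=\pm\ell$ with $\ell=Lx_0$, the function $W$ is replaced by $W(x/L)$, and $V$ is replaced by a potential $V_L$.
We write $\xi=\bx-(\ell,0,0)$.

\emph{Case I (narrow condensates).}
The physical potential is kept fixed, and the physical solution is written as $Lu(L\bx)$.
This gives $V_L=L^{-2}V(\bx/L)$, and the physical parameters are $L^2\mu$, $L^2\gamma$ and $\cN/L$.
We let $\mu$ vary in $I=[-1-L^{-1/2},-1+L^{-1/2}]$ and set
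\[
\eps=\rme^{-2\ell},\qquad \Lambda=L^4 .
\]

\emph{Case II (deep wells).}
Here $V_L=L^2V(\bx/L)$.
For the potential \eqref{eq:pot} this is the substitution $(v_0,\sigma,\rho,\gamma)\to(L^2v_0,\sigma/L^2,\rho/L^2,\gamma/L)$, which leaves the harmonic trap unchanged.
We also allow a fixed, smooth, compactly supported dimple $P(\xi)$ to be added to the right well and its mirror image to the left one.
The parameter $\mu$ varies in a fixed interval $I=[\mu_1,\mu_2]$, and
\[
\eps=\exp\Big(-2L^2\int_0^{x_0}\sqrt{v}\,dx\Big),\qquad \Lambda=1 .
\]

The symbol $\Ot(\eps^k)$ denotes a quantity bounded by $\eps^{k-o(1)}$ as $L\to\infty$, so it absorbs powers of $L$.
Such bounds will hold for analytic functions on a complex neighborhood of $I$ of width $\eps^{o(1)}$.
By Cauchy's formula they may therefore be differentiated.
A prime denotes $\partial_\mu$ for functions of $\mu$.

\section{Analytical method}
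\label{sec:method}

We begin with a single well.
For $L\to\infty$ it is described by
\begin{equation}
(-\Delta+U-\mu)\phi=\phi^3,\qquad \phi>0,\qquad m(\mu)=\int\phi^2 .
\label{eq:single}
\end{equation}
In case I we have $U=0$ and $\phi=\kappa Q(\kappa\xi)$ with $\kappa=\sqrt{-\mu}$, where $Q$ is the positive radial solution of $-\Delta Q+Q=Q^3$.
Among axially symmetric functions, the kernel of the linearization is spanned by $\partial_x\phi$ \cite{Weinstein,Kwong}.
We define two numbers by
\[
M_Q=\int Q^2,\qquad Q(\xi)\sim c_Q\,\rme^{-|\xi|}/|\xi|\quad(|\xi|\to\infty),
\]
so that $m=M_Q/\kappa$.

In case II we have $U=\alpha\xi_1^2+\beta r^2+P$, and we require that the well has a collapse threshold:
\begin{quote}
(H) Equation~\eqref{eq:single} has a branch of solutions for $\mu\in I$ on which $-\Delta+U-\mu-3\phi^2$ is invertible. There is an interior point $\mu_*$ with $m'>0$ on $[\mu_1,\mu_*)$ and $m'<0$ on $(\mu_*,\mu_2]$.
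\end{quote}
We call the collapse nondegenerate if $m''(\mu_*)<0$.

\begin{lemma}
\label{lem:single}
Condition (H) holds on a suitable interval if $P=0$ and $\alpha/\beta$ is sufficiently close to $1$.
Whenever (H) holds, there is a dimple $P_1$ such that $U+tP_1$ satisfies (H) on a suitable interval, with a nondegenerate collapse, for every small $t\neq0$.
\end{lemma}

\begin{proof}
For $\alpha=\beta$ we rescale to $U=|\xi|^2$.
For every $\mu<3$, Eq.~\eqref{eq:single} then has exactly one decaying solution, and its linearization has trivial kernel; see Refs.~\cite{Kabeya,Hirose,Byeon}, as summarized in Proposition~1 of Ref.~\cite{Stanislavova}.
These solutions form an analytic branch.
By uniqueness, $\int\phi^4$ is the square of the minimum of $\langle f,(-\Delta+U-\mu)f\rangle/\|f\|_{L^4}^2$.
Gaussian trial functions give $\int\phi^4\le C(3-\mu)^2$ and, for $\mu\le-1$, $\int\phi^4\le C|\mu|^{1/2}$.
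Since $(3-\mu)m\le\int\phi^4$, the analytic function $m$ tends to zero at both ends of the branch and has a maximum as in (H).
Small changes of $\alpha/\beta$ or $P$ preserve invertibility and the existence of such a maximum.
They also preserve positivity, because $\phi$ remains the ground state of $-\Delta+U-\phi^2$.

For the second claim we first show that $\partial_\mu^2\phi^2$ does not vanish identically at $\mu_*$.
Put $w=\partial_\mu\ln\phi$ and $\mathcal D=\Delta+2\nabla\ln\phi\cdot\nabla$.
Differentiating Eq.~\eqref{eq:single} gives
\[
\mathcal Dw=-1-2\phi^2w,\qquad \mathcal Dw'+2|\nabla w|^2=-\partial_\mu^2\phi^2 .
\]
If $\partial_\mu^2\phi^2\equiv0$, then $w'=-2w^2$, and the two equations yield $|\nabla w|^2=2w(1+2\phi^2w)$.
But $w\not\equiv0$ and $\int\phi^2w=m'/2=0$.
Hence $w$ takes arbitrarily small negative values, and at such points the right-hand side is negative. This is a contradiction.

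We can thus choose $P_1$ with $\partial_t\partial_\mu m=-\int P_1\,\partial_\mu^2\phi^2\ne0$.
The zeros of $\partial_\mu m$ near $(\mu_*,0)$ then form a nonconstant analytic curve $t=T(\mu)$.
Since $T'\neq0$ near $\mu_*$ except possibly at $\mu_*$, the zeros with $t\ne0$ are simple. One of them is a maximum of $m$.
\end{proof}

The next step is the double well at $\gamma=0$.
It suffices to work on the half space $\Omega=\{x>0\}$, with a Neumann condition for even and a Dirichlet condition for odd functions.
Let $X_+$ be the space with norm
\[
\|f\|^2=\int_\Omega|\nabla f|^2+(1+|V_L|)|f|^2,
\]
and let $X_-\subset X_+$ consist of the functions vanishing at $x=0$.
Dual norms are written $\|\cdot\|_*$.
These spaces embed in $L^2\cap L^6$ uniformly in $L$, so the cubic term is analytic with uniform bounds.
By Kato's inequality and local elliptic estimates, solutions which approach $\phi$ in $X_+$ are uniformly bounded, converge locally uniformly, and are uniformly small for large $|\xi|$.

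Fix $0<\tau<1$.
For $x\le\ell$ define
\[
\Phi(x)=(1-\tau)\int_{\max(x,1)}^{\ell}k(x')\,dx',
\]
with $k=1$ in case I and $k(x)=L\sqrt{v(x/L)}$ in case II. Put $\Phi=0$ for $x\ge\ell$.
Then $\rme^{-2\Phi(0)}=\eps^{1-\tau+o(1)}$.
Suppose that $(H-\mu-M)f=\varrho$, where the scalar or matrix potential $M$ is uniformly bounded and uniformly small for large $|\xi|$.
Outside a fixed ball $B$ around the well we have
\[
V_L-\operatorname{Re}\mu-|M|-(\partial_x\Phi)^2\ge c(1+|V_L|).
\]
Testing the equation with $\rme^{\pm2\Phi}\bar f$ and taking the real part therefore gives the Agmon estimate
\begin{equation}
\|\rme^{\pm\Phi}f\|\le C\big(\|\rme^{\pm\Phi}\varrho\|_*+\|f\|_{L^2(B)}\big).
\label{eq:agmon}
\end{equation}
It also holds with $\Phi=0$.

\begin{lemma}
\label{lem:states}
For large $L$ the equation $(H-\mu)\phi_\pm=\phi_\pm^3$ has solutions $\phi_\pm\in X_\pm$ which are analytic within distance $L^{-9}$ of $I$ and positive in $\Omega$ for real $\mu$.
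They have the following properties.
\begin{enumerate}
\item[(i)] On $I$, $\|\phi_\pm-\phi\|+\|\phi_\pm'-\phi'\|\to0$. The norms $n_\pm=\int\phi_\pm^2$ equal $2m+O(L^{-4})$ in case I and converge to $2m$ in $C^2(I)$ in case II.
\item[(ii)] The operator $\cA=H-\mu-3\phi_+^2$ on $X_+$ has an inverse of norm $O(\Lambda)$. The operator $\cB=H-\mu-\phi_+^2$ is uniformly invertible on the complement of its kernel $\phi_+$.
\item[(iii)] In $L^1(\Omega)\cap L^3(\Omega)$, and for all $j,j'\ge0$,
\begin{equation}
\partial_\mu^j\phi_\pm\;\partial_\mu^{j'}(\phi_+-\phi_-)=\Ot(\eps).
\label{eq:overlap}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The even state.}
The linearization at $\phi$ is uniformly invertible on $X_+$ in case II, and on the complement of $\partial_x\phi$ in case I.
Otherwise there would be a normalized sequence of approximate null vectors.
Its weak limit lies in the kernel of the single-well linearization and hence vanishes.
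The sequence then tends to zero in $L^2(B)$, which contradicts Eq.~\eqref{eq:agmon} with $\Phi=0$.

In case II the residual of $\phi$ tends to zero on a fixed complex neighborhood of $I$.
The implicit function theorem gives $\phi_+$, the bound on $\cA^{-1}$, and the convergence of all derivatives.

In case I we follow Ref.~\cite{Floer}.
Let $\phi^t$ be $\phi$ shifted by $t\in[-1,1]$ along the $x$ axis.
Its residual is $O(L^{-4})$, because $V_L\le CL^{-4}|\xi|^2$ in $\Omega$ and the boundary terms are exponentially small.
Hence there is a correction $\eta=O(L^{-4})$, orthogonal to $\partial_x\phi^t$, such that $\phi^t+\eta$ solves the equation up to a term $c(t,\mu)\partial_x\phi^t$.
Projection gives
\[
c\int(\partial_x\phi)^2=\int_\Omega V_L\phi^t\partial_x\phi^t+O(L^{-8})=-\alpha L^{-4}\big[mt+O(L^{-1})\big].
\]
The same bounds hold after one differentiation in $t$ or $\mu$.
Thus $c$ has a unique zero $t(\mu)$, and $t$ and $t'$ are $O(L^{-1})$.
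At this zero, $\cA\,\partial_t(\phi^t+\eta)=(\partial_tc)\,\partial_x\phi^t$ with $\partial_tc$ of exact order $L^{-4}$.
This supplies the missing direction and shows $\cA^{-1}=O(L^4)$.
The implicit function theorem then extends $\phi_+$ to complex $\mu$ within distance $cL^{-8}$ of $I$.

For real $\mu$, the compactness argument above, applied to the quadratic form of $\cB$, shows that this form is uniformly positive on the complement of $\phi_+$.
So $\phi_+$ is the ground state of $\cB$ and is positive.
The bound on the inverse extends to complex $\mu$ by perturbation.

\emph{Change of the boundary condition.}
Let $\chi(x)$ be a smooth cutoff with $\chi=0$ near $x=0$ and $\chi=1$ for $x\ge1$.
Suppose that $f\in X_-$ solves $\cA f=\varrho$ as a Dirichlet problem.
By Eq.~\eqref{eq:agmon}, the norm of $f$ on the strip $0<x<1$ is at most $C\|\varrho\|_*+C\rme^{-\Phi(0)}\|f\|$.
The function $\chi f$ solves the Neumann problem with right-hand side $\chi\varrho+[-\Delta,\chi]f$, and the commutator is supported in the strip.
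The Neumann bound therefore gives
\begin{equation}
\|f\|\le C\Lambda\|\varrho\|_*+C\Lambda\rme^{-\Phi(0)}\|f\| ,
\label{eq:transfer}
\end{equation}
and the last term can be absorbed.
All operators considered here are compact perturbations of coercive ones, so an estimate of this kind implies invertibility.

\emph{The odd state.}
Equation~\eqref{eq:agmon} gives $\|\rme^\Phi\phi_+\|\le C$.
Thus $\chi\phi_+$ solves the Dirichlet problem up to a residual of size $\rme^{-\Phi(0)}$, supported in the strip.
By Eq.~\eqref{eq:transfer} there is an exact solution $\phi_-=\chi\phi_++f$ with $f=\Ot(\eps^{1/2})$.
It inherits (i) and the bound $\|\rme^\Phi\phi_-\|\le C$, and it is positive by the argument used for $\phi_+$.

The difference satisfies $Tf=\varrho$, where
\[
T=H-\mu-(\phi_-^2+\chi\phi_+\phi_-+\chi^2\phi_+^2)
\]
and $-\varrho$ is the residual just described.
The operator $T$ is symmetric and exponentially close to $\cA$, so $T^{-1}=O(\Lambda)$.
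For $w\in L^2(B)$, Eq.~\eqref{eq:agmon} gives $\|\rme^\Phi T^{-1}w\|\le C\Lambda\|w\|_{L^2}$, and hence
\[
|\langle w,f\rangle|=|\langle T^{-1}w,\varrho\rangle|\le C\Lambda\rme^{-2\Phi(0)}\|w\|_{L^2}.
\]
This bounds $f$ in $L^2(B)$.
Equation~\eqref{eq:agmon} with the lower sign now yields $\|\rme^{-\Phi}(\phi_+-\phi_-)\|\le C\Lambda\rme^{-2\Phi(0)}$.
Since $\tau$ is arbitrary, H\"older's inequality and Cauchy's formula give (iii).
\end{proof}

The effect of gain and loss will be expressed through four functions of $\mu$,
\begin{equation}
n=\frac{n_++n_-}{2},\qquad b=\frac{n_+-n_-}{2},\qquad
J=\frac14\int(\phi_-^4-\phi_+^4),\qquad \Gamma=\int W\phi_+\phi_- .
\label{eq:coeff}
\end{equation}
By Lemma~\ref{lem:states}, $\Gamma=2W(x_0)m+o(1)$ and $\Gamma'=O(1)$ on $I$, while $J$ and $b$ are $\Ot(\eps)$.
The identities $\cA\phi_+=-2\phi_+^3$ and $\cA\phi_+'=\phi_+$ imply $(\int\phi_+^4)'=-2n_+$, and the same holds for $\phi_-$.
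Hence
\begin{equation}
b=J' .
\label{eq:bJ}
\end{equation}
The whole scenario depends on the sign and size of this derivative.

\begin{lemma}
\label{lem:tunnel}
Uniformly on $I$, $J=\eps^{1+o(1)}>0$ and $J'/J\to+\infty$.
In case I,
\begin{equation}
J=\frac{4\pi c_Q^2}{\ell}\,\rme^{-2\kappa\ell}\,[1+o(1)].
\label{eq:Jsharp}
\end{equation}
\end{lemma}

\begin{proof}
Let $D=\phi_+^2-\phi_-^2$. Green's identity gives
\[
K:=-\int_\Omega\phi_+\phi_-D=\int_{x=0}\phi_+\,\partial_x\phi_-\,dy\,dz .
\]
By Eq.~\eqref{eq:overlap}, $J=K-\frac12\int_\Omega D(\phi_+-\phi_-)^2=K+\Ot(\eps^2)$.
It therefore suffices to prove the claims for $K$.

\emph{Size in case I.}
Let $G$ be the kernel of $(H-\mu)^{-1}$ on $\mathbb R^3$, and let $\bar\bx$ be the mirror image of $\bx$.
On $\Omega$ the state $\phi_\pm$ is obtained by applying $G(\bx,\bx')\pm G(\bx,\bar\bx')$ to $\phi_\pm^3$. Hence
\[
K=2\int_\Omega\int_\Omega\phi_-^3(\bx)\,G(\bx,\bar\bx')\,\phi_+^3(\bx') .
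\]
The free kernel $G_0=\rme^{-\kappa R}/(4\pi R)$, with $R$ the distance of the arguments, satisfies $0\le G_0-G\le G_0V_LG_0$ and $G_0*G_0=RG_0/(2\kappa)$.
Moreover $V_L\le CL^{-2}(1+|\bx|^2/L^2)$.
For fixed $\xi$ and $\xi'$ this gives $G=G_0[1+O(L^{-1})]$, with $R=2\ell+\xi_1+\xi_1'+o(1)$.

The estimate \eqref{eq:agmon} with weight $|\xi|/2$ shows $\phi_\pm\le C\rme^{-|\xi|/2}$.
Since $R\ge2\ell-|\xi|-|\xi'|$, dominated convergence applies and yields
\[
K=\frac{\rme^{-2\kappa\ell}}{4\pi\ell}\Big(\int Q^3\rme^{-\xi_1}\Big)^2[1+o(1)] .
\]
The equation $Q=(1-\Delta)^{-1}Q^3$ shows that the last integral equals $4\pi c_Q$.

\emph{Size in case II.}
Only a lower bound is needed.
Let $e(r)>0$ be the first Dirichlet eigenfunction of the unit disk, and let $E_0(x)=L^2v(x/L)+C_0$ with a large constant $C_0$.
Solve $\partial_x^2f_\pm=E_0f_\pm$ on $[0,\ell]$ with $f_\pm(\ell)=1$, $\partial_xf_+(0)=0$ and $f_-(0)=0$.
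For a suitable constant $C_1$, the functions $f_\pm e$ are subsolutions and the $\phi_\pm$ are supersolutions of the positive operator $H+C_1$ in the cylinder $0<x<\ell$, $r<1$.
Thus $\phi_\pm\ge cf_\pm e$, and $K\ge cf_+(0)\,\partial_xf_-(0)$.

The quantity $E=(\partial_xf_\pm)^2+E_0f_\pm^2$ satisfies $E(\ell)\ge1$ and
\[
\partial_xE\le\big(2\sqrt{E_0}+|\partial_xE_0|/E_0\big)E .
\]
As $|\partial_xE_0|\le CE_0$, we obtain $E(0)\ge\eps\,\rme^{-CL}$, and so $K\ge\eps^{1+o(1)}$.

\emph{The derivative.}
We have
\[
(H-\mu-\phi_\pm^2)\phi_\pm'=\phi_\pm(1+2\phi_\pm\phi_\pm').
\]
Choose $R_0\geq1$, independent of $L$, such that $|\phi_\pm\phi_\pm'|\le\frac14$ and $V_L-\mu-\phi_\pm^2>0$ for $|\xi|\ge R_0$.
In this region the right-hand side is at least $\phi_\pm/2$.
Harnack's inequality and the gradient estimate on balls of radius $1/|\xi|$ give $|\nabla\ln\phi_\pm|\le C|\xi|$ for $R_0\le|\xi|\le\ell/2$.

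Let $h(|\xi|)$ be a nondecreasing function which equals $\ln|\xi|$ up to $\ell/4$, is constant beyond $\ell/2$, and satisfies $|\nabla h|\le1/|\xi|$ and $|\Delta h|\le C/|\xi|^2$.
For small $c>0$ and any constant $C_2$,
\[
(H-\mu-\phi_\pm^2)\big[(ch-C_2)\phi_\pm\big]=-c\phi_\pm(\Delta h+2\nabla h\cdot\nabla\ln\phi_\pm)\le\phi_\pm/2 .
\]
Take $C_2$, independent of $L$, so large that $\phi_\pm'\ge(ch-C_2)\phi_\pm$ on $|\xi|=R_0$.
Both sides obey the same boundary condition at $x=0$.
The maximum principle therefore extends the inequality to all $|\xi|\ge R_0$.
Inserting it into the surface integral gives $K'\ge2[c\ln(\ell/4)-C_2]K$.
\end{proof}

We now switch on gain and loss.
For a relative phase $\theta$ write $c_\theta=\cos(\theta/2)$ and $s_\theta=\sin(\theta/2)$, and define
\[
u_0=(c_\theta\phi_+,\,-s_\theta\phi_-),\qquad Z=-2\partial_\theta u_0=(s_\theta\phi_+,\,c_\theta\phi_-).
\]

\begin{proposition}
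\label{prop:red}
For large $L$, Eq.~\eqref{eq:main} has an analytic two-parameter family of solutions $u=u_0+\Ot(\eps)$.
It contains every real solution with $\mu\in I$ and $\|u-u_0\|+|\gamma|\le c/\Lambda$ for some real $\theta$.
In terms of $\mu$ and a coordinate $s=\cos\theta+\Ot(\eps)$, the family satisfies
\begin{equation}
\gamma^2=g(\mu)^2(1-s^2),\qquad \cN=n(\mu)+b(\mu)\,s+\Ot(\eps^2),
\label{eq:reduced}
\end{equation}
where $g=(J/\Gamma)[1+\Ot(\eps)]$.
These equations also hold for complex $\mu$ near $I$ and complex $|s|\le2$.
The even and odd states correspond to $s=1$ and $s=-1$.
\end{proposition}

\begin{proof}
A direct calculation gives the exact residual
\begin{equation}
F(u_0)=\tfrac12\sin\theta\;DZ .
\label{eq:res}
\end{equation}
By Eq.~\eqref{eq:overlap} it is $\Ot(\eps)$ for $|\operatorname{Im}\theta|\le2$.
We set $u=u_0+\eta$ with $\langle Z,\eta\rangle=0$ and treat $\gamma$ as an unknown.
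Let $\cL$ be the linearization of $F$ at $u_0$. The linear problem is
\[
(\eta,\gamma)\mapsto\big(\cL\eta+\gamma Wu_0^\perp,\ \langle Z,\eta\rangle\big).
\]
First replace $\phi_-$ by $\phi_+$ and impose Neumann conditions on both components.
After a rotation by $\theta/2$ the map then has the components $\cA\eta_1$, $\cB\eta_2+\gamma W\phi_+$ and $\langle\phi_+,\eta_2\rangle$.
Its inverse is $O(\Lambda)$, by Lemma~\ref{lem:states}(ii) and because $\int_\Omega W\phi_+^2$ stays away from zero.

The argument leading to Eq.~\eqref{eq:transfer} carries this bound over to the true problem.
Indeed, $\|\rme^\Phi Wu_0^\perp\|_*\le C$, and replacing $\phi_-$ by $\phi_+$ costs only $\Ot(\eps^{1/2})$.
The contraction principle now gives a solution $(\eta,\gamma)=\Ot(\eps)$, analytic in $(\mu,\theta)$ and unique in a ball of radius $c/\Lambda$.
Any solution near $u_0$ can be made to satisfy the orthogonality condition by adjusting $\theta$, since $\langle Z,Z\rangle$ stays away from zero.
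This proves existence and completeness.

Differentiating Eq.~\eqref{eq:res} in $\theta$ and $\mu$ gives
\[
\cL Z=\Ot(\eps),\qquad \cL u_0'=u_0+\Ot(\eps).
\]
We pair Eq.~\eqref{eq:main} with $Z$ and use the symmetry of $\cL$.
We have $\langle Z,Wu_0^\perp\rangle=\Gamma$ and $Z\cdot Z=\frac12(\phi_+^2+\phi_-^2)-\frac12D\cos\theta$. Therefore
\begin{equation}
\gamma\Gamma=J\sin\theta+\Ot(\eps^2).
\label{eq:jos}
\end{equation}
For the norm we have $\langle u_0,u_0\rangle=n+b\cos\theta$ and
\begin{align*}
\langle u_0,\eta\rangle&=\langle u_0',\cL\eta\rangle+\Ot(\eps^2)
=-\langle u_0',F(u_0)+\gamma Wu_0^\perp\rangle+\Ot(\eps^2)\\
&=-\frac{\sin^2\theta}{8}\int DD'-\frac{\gamma\sin\theta}{2}\int W(\phi_+'\phi_--\phi_-'\phi_+)+\Ot(\eps^2).
\end{align*}
By Eq.~\eqref{eq:overlap} both terms are $\Ot(\eps^2)$.
Hence $\cN=n+b\cos\theta+\Ot(\eps^2)$.

Equation~\eqref{eq:main} is invariant under $u\to-u$ and under $(p,q,\gamma)\to(p,-q,-\gamma)$.
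By uniqueness, $\gamma$ is odd and $\cN$ is even in $\theta$, and both are $2\pi$-periodic.
Thus $\gamma/\sin\theta$ and $\cN$ are analytic in $t=\cos\theta$ for $|t|<3$.
Lemma~\ref{lem:tunnel} and $J'=\Ot(\eps)$ give $|J|=\eps^{1+o(1)}$ on a neighborhood of $I$ of width $\eps^{o(1)}$.
There Eq.~\eqref{eq:jos} becomes
\[
\gamma^2=(J/\Gamma)^2(1-t^2)[1+\Ot(\eps)] .
\]
This function of $t$ has a single critical point $t_0=\Ot(\eps)$ in $|t|\le5/2$.
Let $g^2$ be the critical value.
Taylor's formula gives $\gamma^2=g^2[1-(t-t_0)^2k_1]$ with an analytic function $k_1=1+\Ot(\eps)$.
The coordinate $s=(t-t_0)\sqrt{k_1}$ has the stated properties.
\end{proof}

\section{Results}
\label{sec:results}

By Lemma~\ref{lem:tunnel} and Eq.~\eqref{eq:bJ}, we have on $I$
\begin{equation}
\lambda:=g'/g\to+\infty,\qquad \lambda=\Ot(1),\qquad b=\eps^{1+o(1)}>0 .
\label{eq:signs}
\end{equation}
At fixed $\gamma>0$ the states therefore form an arc, parametrized by $s$, on which
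\[
\frac{d\mu}{ds}=\frac{s}{(1-s^2)\lambda}.
\]
The chemical potential is lowest at $s=0$, where $g(\mu)=\gamma$.
At lower $\mu$ the condensates are too narrow for the tunneling current to balance the gain.

Tangent bifurcations are the extrema of $\cN$ along the arc.
The derivative $d\cN/ds$ is a positive multiple of
\begin{equation}
\Theta=s\,\partial_\mu\cN+(1-s^2)\lambda\,\partial_s\cN
=sn'+s^2b'+(1-s^2)\lambda b+\Ot(\eps^2).
\label{eq:Theta}
\end{equation}
We write $\Xi=d\Theta/ds$ for its derivative along the arc.
A zero of $\Theta$ is a nondegenerate tangent bifurcation if $\Xi\neq0$.

We first determine where T3 comes from.
The following statement is in physical variables and includes the potential \eqref{eq:pot} with the parameters of Ref.~\cite{Dizdarevic}.

\begin{theorem}
\label{th:T3}
Fix a potential as in Sec.~\ref{sec:bicomplex}.
For every sufficiently small $\gamma>0$ there is an arc of $\PT$-symmetric states with one narrow peak in each well, along which the relative phase runs from $o(1)$ to $\pi-o(1)$.
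The arc contains exactly one tangent bifurcation, T3, which is a nondegenerate minimum of $|Na|$.
As $\gamma\to0$, the relative phase at T3 tends to $\pi/2$, and its position satisfies
\begin{equation}
\gamma=\frac{c_Q^2}{2x_0W(x_0)|Na|}\exp\Big(-\frac{x_0M_Q}{2\pi|Na|}\Big)[1+o(1)],\qquad
\mu=-\frac{\ln^2(1/\gamma)}{4x_0^2}[1+o(1)].
\label{eq:T3}
\end{equation}
\end{theorem}

\begin{proof}
Use case I, with $L$ the large solution of
\begin{equation}
\gamma=\frac{2\pi c_Q^2\,L}{x_0W(x_0)M_Q}\,\rme^{-2Lx_0}.
\label{eq:chooseL}
\end{equation}
By Eq.~\eqref{eq:Jsharp}, the scaled gain $\gamma/L^2$ equals $g(-1)[1+o(1)]$.
The ratio $g/g(-1)$ tends to $0$ at the lower end of $I$ and to $\infty$ at the upper end.
So the arc turns inside $I$, and $s\to\pm1$ at its ends.

Since $n'\to M_Q>0$, the function $\Theta=sn'+\Ot(\eps)$ changes sign along the arc.
All its zeros have $s=\Ot(\eps)$, and there $\Xi=n'+\Ot(\eps)>0$.
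Hence there is exactly one zero, and it is a nondegenerate minimum of $\cN$.

At this zero $g(\mu)=g(-1)[1+o(1)]$, so Eq.~\eqref{eq:Jsharp} gives $\kappa=1+o(L^{-1})$.
The physical norm is
\[
8\pi|Na|=\frac{2M_Q}{\kappa L}\,[1+O(L^{-4})],
\]
that is, $L=M_Q/(4\pi|Na|)+o(1)$.
Inserting this into Eq.~\eqref{eq:chooseL} gives the first formula.
The second follows because the physical chemical potential is $-\kappa^2L^2$.
\end{proof}

Thus T3 has no threshold in $\gamma$ and no counterpart at $\gamma=0$.
It enters from $\mu=-\infty$ and $Na=0$, and $|Na|$ grows like $1/\ln(1/\gamma)$.
This accounts for the large effect of a tiny gain.

With growing $\gamma$ the turning point of the arc moves toward the collapse threshold.
To describe this regime we pass to case II.
The next theorem needs no nondegeneracy of the collapse.
By Lemma~\ref{lem:single}, it applies to the deep wells obtained from Eq.~\eqref{eq:pot} whenever $\omega^2$ is sufficiently close to $2\ln(4\sigma v_0)$.

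\begin{theorem}
\label{th:merge}
Assume (H), and let $L$ be large.
There are a gain $\gamma_{\rm c}=\eps^{1+o(1)}$ and a state with $\mu_{\rm c}=\mu_*+o(1)$, $\cN_{\rm c}=2m(\mu_*)+o(1)$ and $s<0$ at which an odd number, at least three, of bicomplex states coalesce, counted with multiplicity.
For all $\gamma$ slightly below $\gamma_{\rm c}$, the half arc $s<0$ contains a maximum T2 and a minimum T3 of $\cN$, which merge in this state as $\gamma\to\gamma_{\rm c}$.
For $\gamma>\gamma_{\rm c}$, $\cN$ is monotonic on this half arc.
A further maximum, T1, lies at $s>0$ for all $\gamma$ near $\gamma_{\rm c}$.
\end{theorem}

\begin{proof}
We have $\partial_\mu\cN=2m'+o(1)$ and $0<\lambda\,\partial_s\cN=\Ot(\eps)$.
Fix a small $\delta>0$.
For large $L$, Eq.~\eqref{eq:Theta} gives
\[
\begin{array}{ll}
\Theta>0&\text{for }s=0,\\
\Theta>0&\text{for }s\le0,\ \mu\ge\mu_*+\delta,\\
\Theta<0&\text{for }s=-\frac12,\ \mu\le\mu_*-\delta .
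\end{array}
\]
Let $\gamma_{\rm c}$ be the supremum of $\gamma$ on the set $S=\{s\le0,\ \Theta<0\}$.
Since $\lambda\to\infty$, we have $g(\mu_*-2\delta)<\gamma_{\rm c}\le g(\mu_*+\delta)$.
The supremum is attained at a point of the closure of $S$ with $|\mu-\mu_*|\le2\delta$ and $-1<s<0$.

As $\partial_\mu\gamma>0$, the function $\Theta$ cannot be negative near this point on the arc $\gamma=\gamma_{\rm c}$.
It is analytic along the arc and positive at $s=0$.
Hence it has a zero of finite even order at the point, and $\cN-\cN_{\rm c}$ has a zero of odd order at least three.

Take a small box in $(s,\gamma)$ around the point, with $\Theta>0$ on its two sides of constant $s$.
The part of $S$ in the box is semianalytic.
Its projection on the $\gamma$ axis is therefore a finite union of intervals \cite{Bierstone}, one of which ends at $\gamma_{\rm c}$.
For all $\gamma$ slightly below $\gamma_{\rm c}$, the function $\Theta$ thus changes sign at least twice in the box. These sign changes are T2 and T3.
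For $\gamma>\gamma_{\rm c}$ we have $\Theta\ge0$ on $s\le0$ by definition.

Finally, on the half arc $s>0$ the function $\Theta$ is positive at $s=0$ and negative at $\mu=\mu_2$, which gives T1.
\end{proof}

If the collapse is nondegenerate, the scenario can be determined completely.
Shrink $I$ so that $m''<0$ on it, and let $\bar\mu=\mu_*+o(1)$ be the zero of $n'$.
We mark values at $\bar\mu$ by a bar and define
\begin{equation}
s_0=\Big(\frac{\bar\lambda^2\,\bar b}{|\bar n''|}\Big)^{1/3}=\eps^{1/3+o(1)} .
\label{eq:s0}
\end{equation}
The natural variables $\zeta$, $d$ and $Y$ for the state, the gain and the interaction are given by
\begin{equation}
s=s_0\zeta,\qquad \gamma=\bar g\,\big(1-\tfrac12s_0^2d\big),\qquad \cN=\bar n+\tfrac18\bar bs_0Y .
\label{eq:scaled}
\end{equation}

\begin{theorem}
\label{th:cusp}
Assume (H) with $m''<0$ on $I$, and let $L$ be large.
\begin{enumerate}
\item[(a)] Uniformly for bounded complex $\zeta$ and $d$,
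\begin{equation}
Y=8\zeta-(\zeta^2-d)^2+\Ot(\eps^{2/3}).
\label{eq:quartic}
\end{equation}
For bounded $d$ and $Y$, the family has exactly four bicomplex states in a sufficiently large fixed disk of the $\zeta$ plane, counted with multiplicity.
\item[(b)] The arc has exactly three tangent bifurcations for $g(\mu_1)\le\gamma<\gamma_{\rm c}$, and exactly one for $\gamma_{\rm c}<\gamma\le g(\mu_2)/2$. All of them are nondegenerate.
\item[(c)] At $\gamma_{\rm c}$, T2 and T3 coalesce in a nondegenerate cusp, located at
\begin{equation}
\gamma_{\rm c}=\frac{\bar J}{\bar\Gamma}\Big[1-\frac32s_0^2+\Ot(\eps)\Big],\qquad
\cN_{\rm c}=\bar n-\frac32\bar bs_0+\Ot(\eps^2),\qquad
\mu_{\rm c}=\bar\mu-\frac{s_0^2}{\bar\lambda}+\Ot(\eps^{4/3}).
\label{eq:cusp}
\end{equation}
At the same gain, T1 lies at $\cN=\bar n+\frac{15}{8}\bar bs_0+\Ot(\eps^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking the logarithm of the first of Eqs.~\eqref{eq:reduced} gives
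\begin{equation}
\mu-\bar\mu=\frac{s_0^2(\zeta^2-d)}{2\bar\lambda}+\Ot(\eps^{4/3}).
\label{eq:mu}
\end{equation}
The second then becomes
\[
\cN-\bar n=-\tfrac12|\bar n''|(\mu-\bar\mu)^2+\bar bs_0\zeta+\Ot(\eps^2).
\]
Since $|\bar n''|s_0^4/\bar\lambda^2=\bar bs_0$, this is Eq.~\eqref{eq:quartic}.
Rouch\'e's theorem gives the number of roots, which proves (a).

For the polynomial in Eq.~\eqref{eq:quartic}, the conditions $\partial_\zeta Y=\partial_\zeta^2Y=0$ read $d=3\zeta^2$ and $\zeta^3=-1$.
The only real solution is
\[
\zeta=-1,\qquad d=3,\qquad Y=-12 .
\]
There $\partial_\zeta^3Y=24$ and $\partial_d\partial_\zeta Y=-4$ are nonzero, which are Whitney's conditions for a cusp \cite{Whitney,Poston}.
By the implicit function theorem, the exact equations have a unique cusp nearby, displaced by $\Ot(\eps^{2/3})$.
For $d=3$ the polynomial also has a nondegenerate maximum at $\zeta=2$, with $Y=15$.
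Together with Eq.~\eqref{eq:mu} this gives the formulas in (c), once we know that there is no other degenerate point.

To count the bifurcations on the whole arc, we differentiate Eq.~\eqref{eq:Theta} along it:
\[
(1-s^2)\lambda\,\Xi=(1-s^2)\lambda n'+s^2n''+\Ot(\eps).
\]
At a zero of $\Theta$ we have $s\neq0$ and can eliminate $n'$. This yields
\begin{equation}
(1-s^2)\lambda\,\Xi=-\frac{(1-s^2)^2\lambda^2b}{s}-|n''|s^2+\Ot\Big(\eps+\frac{\eps^2}{|s|}\Big).
\label{eq:Xi}
\end{equation}
By Eq.~\eqref{eq:signs}, the error is negligible compared with the sum of the moduli of the two explicit terms.
For $s>0$ both terms are negative.
Every zero with $s>0$ is thus a simple downward crossing, and there is exactly one of them, T1.

For $s<0$ the two terms have opposite signs.
They can be comparable only if $|s|=\eps^{1/3+o(1)}$.
In that case $\Theta=0$ forces $n'=\Ot(\eps^{2/3})$.
Hence $\mu-\bar\mu=\Ot(\eps^{2/3})$, and $\lambda$, $b$ and $n''$ may be replaced by their values at $\bar\mu$.
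Consequently, at any zero with $s<0$,
\begin{equation}
\Xi\ge0\ \Rightarrow\ |s|\le s_0[1+o(1)],\qquad
\Xi\le0\ \Rightarrow\ |s|\ge s_0[1-o(1)].
\label{eq:dichotomy}
\end{equation}
A zero with $\zeta=-1+o(1)$ has $d=3+o(1)$, by Eqs.~\eqref{eq:Theta} and \eqref{eq:mu}.
In that region $\partial_\zeta Y$, which has the sign of $\Theta$, is strictly convex in $\zeta$.

Suppose that $\Theta$ were positive between two consecutive zeros with $s<0$.
Then $\Xi\ge0$ at the left zero and $\Xi\le0$ at the right one.
By Eq.~\eqref{eq:dichotomy} both would lie at $\zeta=-1+o(1)$, which contradicts convexity.
Likewise, a multiple zero lies at $\zeta=-1+o(1)$.
It is therefore the cusp found above, and $\Theta$ is positive on both sides of it.

Since $\Theta>0$ at both ends of the half arc, this leaves three possibilities: two simple zeros, the cusp alone, or no zero.
The number of zeros can change with $\gamma$ only at the cusp.
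By the sign table in the proof of Theorem~\ref{th:merge} and $\lambda\to\infty$, this number is two at $\gamma=g(\mu_1)$ and zero at $\gamma=g(\mu_2)/2$.
This proves (b) and completes (c).
\end{proof}

All quantities in Eq.~\eqref{eq:cusp} are determined, within the stated errors, by the two real states $\phi_\pm$ at $\gamma=0$.
At $\gamma=0$ the collapse thresholds are $\bar n\pm\bar b+\Ot(\eps^2)$, so $2\bar b$ is their splitting.
The cusp lies below the mean threshold $\bar n$ and T1 lies above it.
At $\gamma=\gamma_{\rm c}$ the ratio of the two distances does not depend on the potential:
\begin{equation}
\frac{\bar n-\cN_{\rm c}}{\cN_{\rm T1}-\bar n}\to\frac45\qquad(L\to\infty).
\end{equation}

Equation~\eqref{eq:quartic} also explains the four solutions seen in the bicomplex spectra of Ref.~\cite{Dizdarevic}.
The cubic normal form used there is one factor of a quartic, since at $d=3$ the polynomial satisfies
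\[
Y+12=-(\zeta+1)^3(\zeta-3).
\]
Encircling $\cN_{\rm c}$ in the complex plane permutes three states cyclically, so the cusp is an exceptional point of order exactly three.
The quartic is a section of the swallowtail catastrophe \cite{Poston}.
Its linear term comes from $b=J'$, and the sign of this term places the cusp on the odd side of the arc.
All four states could coalesce only if this term vanished, which Lemma~\ref{lem:tunnel} excludes.

\section{Conclusion and outlook}
\label{sec:conclusion}

The three tangent bifurcations and the cusp follow from the Gross-Pitaevskii equation itself and have a simple cause.
The tunneling current decreases as the condensates contract, so that any small gain closes the even and odd branches into one arc.
The cusp appears when the turning point of this arc reaches the collapse threshold of a single well.
The linear dependence of the norm on $\cos\theta$, with coefficient $J'$, then turns a symmetric quartic into Eq.~\eqref{eq:quartic}.

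The results are asymptotic and concern axially symmetric states near the two-peak family.
Theorem~\ref{th:T3} applies to the exact potential of Ref.~\cite{Dizdarevic}, but we have not followed its arc all the way to the branches computed there.
Theorems~\ref{th:merge} and \ref{th:cusp} require large $L$, and Lemma~\ref{lem:single} does not quantify the admissible anisotropy.
They therefore do not certify the value $0.000766$, which belongs to $L=1$ and $\alpha/\beta\approx1.04$.
For an exactly harmonic well, the nondegeneracy assumed in Theorem~\ref{th:cusp} is supported by numerical work \cite{Huepe}; here it is proved only after an arbitrarily small perturbation.
Combining Proposition~\ref{prop:red} with validated numerics \cite{Blanco} may close these gaps.
The dynamical stability of the four states and the extension to dipolar interactions are natural next questions.

\end{document}
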